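\documentclass[preprint,aps,floatfix]{revtex4}
\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Ord}{{\cal O}}
\begin{document}

\title{Photo-couplings of Baryon Resonances to All Orders in the $1/N_c$ Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the operator expansion of resonance photo-couplings, to all orders
in $1/N_c$, from the poles of the scattering amplitudes. The derivation
applies to any isolated tower of resonances, with finite widths and arbitrary
configuration mixing, and to real or virtual photons. We find all linear
relations among the $N\gamma$ and $\Delta\gamma$ couplings at each order. For
the two positive parity multiplets, where the next-to-leading order analysis
had one parameter per amplitude, there are 41 parameter-free relations with
$\Ord(1/N_c^2)$ corrections, and 16 of them hold up to $\Ord(1/N_c^3)$. They
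fix every $\Delta\gamma$ amplitude in terms of photo-production amplitudes.
We estimate radiative widths and reassess the evidence for 2-body operators.
\end{abstract}
\maketitle

The subject of this letter is the $1/N_c$ expansion of the helicity
amplitudes that connect the $N$ and the $\Delta(1232)$ to a multiplet of
resonances, with the $[20,0^+]$ and $[20,2^+]$ of $SU(4)\times O(3)$ as the
main examples. Relations among such amplitudes go back to the single-quark
transition analyses \cite{SQT}. Goity and Scoccola \cite{GS} built the
operator expansion for these two multiplets to next-to-leading order (NLO),
and found sizable corrections and a possible need for 2-body operators. Their
analysis has two limitations. First, it treats the resonances as stationary
states of an unmixed multiplet, although widths and mixings are generically
$\Ord(N_c^0)$ \cite{Widths}. Second, it has 19 coefficients for 19
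amplitudes, so it makes no prediction at NLO unless operators are dropped.
For negative parity the same method has given $\Delta\gamma$ amplitudes
\cite{CC} and parameter-free relations \cite{Global}, both at leading order
(LO). The scattering approach is free of the first limitation. It has given
degenerate towers of poles \cite{CL} and NLO relations among partial waves
\cite{CDNL,CDLM}, but to our knowledge no systematic expansion of the
individual pole couplings. Here we derive that expansion to all orders and
determine all the linear relations that it implies.

We work with isospin symmetry, a fixed pion mass and, as in Ref.~\cite{GS},
$N_c$-independent quark charges. The ground state baryons span a space
${\cal H}$ of states with spin and isospin both equal to
$S=\frac12,\frac32,\dots$ Operators on ${\cal H}$ are built from the spin
$\vec S$ and the generators $X^{ia}$ of the contracted $SU(4)$ \cite{DJM}.
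The $X^{ia}$ commute and form an orthogonal matrix, and the isospin is
$T^a=S^iX^{ia}$. By the degree of a polynomial in $\vec S$ and $X$ we mean its
degree in $\vec S$. We call an operator {\it regular} if, between states of
fixed spin, it has an asymptotic expansion
\beq
O\sim\sum_{n\ge0}N_c^{-n}\,O_n ,\qquad \deg O_n\le n .
\label{reg}
\eeq
The same word is used for matrices, in meson or photon indices, with regular
entries. Equation~(\ref{reg}) is the usual $n$-body counting on the ground
states \cite{DJM}.

Three properties will be needed. Sums and products of regular operators are
regular. If $Z=1+\Ord(1/N_c)$ is regular, so are $Z^{-1}$ and $Z^{-1/2}$, by
the binomial series. Finally, the ground state mass operator is
$M=\sum_p m_p\,(\vec S^2)^p/N_c^{2p-1}$ with $m_p=\Ord(1)$, and a commutator
with $(\vec S^2)^p$ raises the degree by at most $2p-1$. Hence $[M,O]$ is
regular if $O$ is, and starts at least one order higher.

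Let $F_{\pi\pi}$ be the amplitude for $\pi B\to\pi B'$ with both pions in the
wave $l$. Let $F_{\pi\gamma}$ be that for $\gamma B\to\pi B'$, divided by its
overall scale $e\sqrt{N_c}$, for a photon of multipole rank $L$, isospin $t$
and fixed virtuality $Q^2$. Both are operators on ${\cal H}$, and we regard
them as functions of $\nu=W-M_B$, where $W$ is the total energy. To select a
grand spin $K$, with $|l-1|\le K\le l+1$, let ${\cal H}_K$ be the product of
${\cal H}$ with a spin-$K$ isosinglet, and map it into the $\pi B$ states by
\beq
U\,|K m\rangle|\psi\rangle=\sum_{m',\mu,a}\langle l\,m';1\,\mu|K\,m\rangle\;
|\pi^a,l\,m'\rangle\;X^a_\mu|\psi\rangle .
\eeq
The map $U$ has degree zero and conserves angular momentum and isospin, and
$U^\dagger U=1$ because $X$ is orthogonal. The space ${\cal H}_K$ contains
each multiplet $(I,J)$ with $|I-K|\le J\le I+K$ exactly once. Thus
$U|IJ\rangle=\sum_B u_B|\pi B;IJ\rangle$, where the $u_B$ are real recoupling
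coefficients. The space ${\cal H}_K$ is only a bookkeeping device, and no
resonance wave function is introduced.

We make two assumptions.

(i) $F_{\pi\pi}$ and $F_{\pi\gamma}$ are regular, uniformly on an
$N_c$-independent circle $C$ around a point $\nu_0$ of the resonance sheet.

At $N_c=\infty$ the operator $U^\dagger F_{\pi\pi}U$ then depends on $X$ only.
Isospin invariance makes it independent of $X$, and rotational invariance
makes it a number $\tau_K(\nu)$. This is the reduced amplitude of
Ref.~\cite{CL}.

(ii) There is an isolated tower at $\nu_0$. That is, the only singularity of
$\tau_K$ inside $C$ is a simple pole at $\nu_0$ with residue $c^2\ne0$. For
each $(I,J)$ in ${\cal H}_K$ and $N_c$ large enough, the only singularity of
the partial waves inside $C$ is one simple pole, at $W=W_{IJ}$, with
factorized residues
\beq
{\rm Res}\,F_{\pi\pi}=g_{B'}\,g_B ,\qquad
{\rm Res}\,F_{\pi\gamma}=g_{B'}\,a^t_L(I,J;S) .
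\label{res}
\eeq
The symmetry of the first residue expresses time reversal invariance.

The first assumption is the standard counting on the ground states, continued
to complex energy. The second defines the multiplet. Neither restricts the
width $-2\,{\rm Im}\,\nu_0$ to be small or specifies a quark content. The
multiplets $[20,\ell^+]$ correspond to $K=\ell$.

The couplings $a^t_L$ give the helicity amplitudes at the pole \cite{Pole}.
Up to a kinematic factor and the sign of the $\pi N$ coupling,
\beq
A_\lambda=\sum_{L,t}\langle S\,I_3;t\,0|I\,I_3\rangle\,
\langle S,\lambda-h;L\,h|J\,\lambda\rangle\;a^t_L(I,J;S) ,
\label{hel}
\eeq
with $h=1$ for magnetic and electric multipoles and $h=0$ for Coulomb ones.
The rank-$L$ term is recovered by applying
$\frac{2L+1}{2J+1}\sum_\lambda\langle S,\lambda-h;L\,h|J\,\lambda\rangle$.

Our first result is that {\it under (i) and (ii) the pole couplings $a^t_L$
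are the reduced matrix elements of a regular operator
$V:{\cal H}\to{\cal H}_K$.} One cannot expand the amplitudes at the poles,
since the poles move with $N_c$. We integrate around them instead, as in
degenerate perturbation theory \cite{Kato}. By (i), the integrals
$R_{\pi x}=\oint_C F_{\pi x}\,d\nu/2\pi i$, with $x=\pi,\gamma$, can be taken
term by term and are regular. By (ii), their matrix elements in the channel
$(I,J)$ are exactly the residues (\ref{res}). Therefore
\beq
Z=c^{-2}\,U^\dagger R_{\pi\pi}U
\eeq
is regular, has leading term 1, and acts on $(I,J)$ as the number
$(u\cdot g/c)^2$. Equation~(\ref{res}) leaves a common sign of $g$ and $a$
free in each channel. We fix it by $u\cdot g/c\to1$, so that $Z^{1/2}$ acts as
$u\cdot g/c$. The matrix elements of $U^\dagger R_{\pi\gamma}$ are
$(u\cdot g)\,a^t_L$. Hence
\beq
V=c^{-1}Z^{-1/2}\,U^\dagger R_{\pi\gamma}
\label{V}
\eeq
has matrix elements $a^t_L$. It is a product of regular operators, which
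proves the statement.

The statement does not depend on the kinematic factor omitted from
Eq.~(\ref{hel}). The regular operator
$R'=\oint_C\nu F_{\pi\pi}\,d\nu/2\pi i$ has matrix elements
$(W_{IJ}-M_B)g_{B'}g_B$. Using $MU=UM+[M,U]$, one finds that the operator
$\Omega$ on ${\cal H}_K$ with eigenvalues $W_{IJ}-M_I$ is
\beq
\Omega=c^{-2}\left(U^\dagger R'U+U^\dagger R_{\pi\pi}[M,U]\right)Z^{-1} .
\eeq
It is regular, with leading term $\nu_0$. Multiplying each coupling by its own
value of $\nu-\nu_0$ amounts to
\beq
V\to(\Omega-\nu_0)V+[M,V] ,
\label{shift}
\eeq
which preserves regularity and raises the order. By Taylor expansion, one may
multiply the couplings by any common function that is analytic in $\nu$,
$M_B/N_c$ and $1/N_c$ near their limiting values. This includes any power of
the photon momentum $k$, for $k\neq0$.

To list the operators we write
$V=\sum_r\left(O^{[r,t]}\,\xi\right)^{[L]}$, where $\xi_m$ creates
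$|Km\rangle$. Here $O^{[r,t]}$ is a regular operator on ${\cal H}$ of spin $r$
and isospin $t$, different for each multipole. Move all factors of $\vec S$
to the left, which does not raise the degree. A function of $X$ with isospin
0 is constant, and one with isospin 1 is linear in $X$. A polynomial in
$\vec S$ is a sum of terms $(\vec S^2)^pS^{[q]}$, where $S^{[q]}$ is the
rank-$q$ product of $q$ spins. To all orders, therefore, $O^{[r,t]}$ is a
combination of
\beq
\frac{(\vec S^2)^p\,S^{[r]}}{N_c^{2p+r}}\quad(t=0),\qquad
\frac{(\vec S^2)^p\,(S^{[q]}X)^{[r]}}{N_c^{2p+q}},\quad |r-1|\le q\le r+1
\quad(t=1),
\label{span}
\eeq
with complex, $Q^2$-dependent coefficients that are power series in $1/N_c$.

We define reduced matrix elements by
\beq
\langle I\,s'I_3'|O^{[r,t]}_{\mu\alpha}|S\,s\,I_3\rangle=
\langle S\,s;r\,\mu|I\,s'\rangle\langle S\,I_3;t\,\alpha|I\,I_3'\rangle\,
O^{[r,t]}_{IS} ,
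\eeq
and write $N$ and $\Delta$ for the index values $\frac12$ and $\frac32$. The
first index refers to the resonance and the second to the ground state. For
$\vec S$ and $T$ the reduced element is $\sqrt{S(S+1)}\,\delta_{IS}$, and
$X_{IS}=\sqrt{(2S+1)/(2I+1)}$ \cite{DJM}. Those of $Y=(SX)^{[2]}$ follow from
$Y_{+2}=S_{+1}X_{+1}$. The operation $O\to\delta O=[\vec S^2,O]$ raises the
degree by at most one and multiplies $O_{IS}$ by $\delta=I(I+1)-S(S+1)$. In
the order $(NN,\Delta N,N\Delta,\Delta\Delta)$,
\beq
X=\Big(1,\tfrac1{\sqrt2},\sqrt2,1\Big),\qquad
Y=\Big(0,\tfrac{\sqrt5}{4},\tfrac{\sqrt5}{2},\sqrt2\Big),\qquad
\delta=(0,3,-3,0).
\label{rme}
\eeq

\begin{table}[h]
\caption{Complete operator basis for $I,S\le\frac32$, by order in $1/N_c$.
A row contributes to the multipole $L$ if $|K-r|\le L\le K+r$.}
\label{basis}
\begin{ruledtabular}
\begin{tabular}{clcccc}
$[r,t]$ & matrix elements & $1$ & $1/N_c$ & $1/N_c^2$ & $1/N_c^3$\\ \hline
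$[0,0]$ & $NN,\ \Delta\Delta$ & $1$ & & $\vec S^2$ & \\
$[1,0]$ & $NN,\ \Delta\Delta$ & & $\vec S$ & & $\vec S^2\vec S$\\
$[2,0]$ & $\Delta\Delta$ & & & $S^{[2]}$ & \\
$[3,0]$ & $\Delta\Delta$ & & & & $S^{[3]}$\\
$[0,1]$ & $NN,\ \Delta\Delta$ & & $T$ & & $\vec S^2T$\\
$[1,1]$ & $NN,\ \Delta N,\ N\Delta,\ \Delta\Delta$ & $X$ & $\delta X$ &
 $\delta^2X,\ \vec S^2X$ & \\
$[2,1]$ & $\Delta N,\ N\Delta,\ \Delta\Delta$ & & $Y$ & $\delta Y$ &
 $\delta^2Y$\\
$[3,1]$ & $\Delta\Delta$ & & & $(S^{[2]}X)^{[3]}$ &
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{basis} gives a basis for the physical states. By Eq.~(\ref{rme})
the entries of each row are linearly independent. At each order up to
$1/N_c^2$ they are as many as the operators (\ref{span}), so they span the
same space. At order $1/N_c^3$ they exhaust the 16 reduced matrix elements.
The $SU(4)$ generator $G$ has
\beq
G_{IS}=\tfrac14\sqrt{(N_c+2)^2-\delta^2}\;X_{IS} .
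\label{G}
\eeq
The first two orders are therefore equivalent to the basis of Ref.~\cite{GS},
with $\delta X$ and $Y$ in place of the 2-body operators $[S,G]$ and
$\{S,G\}$. That basis is thus valid for broad and mixed states.

Recoupling the three angular momenta $S$, $r$ and $K$ gives
\beq
a^t_L=\sum_r w_r\,O^{[r,t]}_{IS},\qquad
w_r=(-1)^{S+r+K+J}\sqrt{(2I+1)(2L+1)}
\begin{Bmatrix}S&r&I\\K&J&L\end{Bmatrix}.
\label{rec}
\eeq
No fit is needed to invert this, since the orthogonality of the $6j$ symbols
gives
\beq
O^{[r,t]}_{IS}=\frac{2r+1}{(2I+1)(2L+1)}\sum_J(2J+1)\,w_r\,a^t_L(I,J;S).
\label{inv}
\eeq
Each $O^{[r,t]}_{IS}$ is thus a known combination of helicity amplitudes.

Our second result follows by eliminating the coefficients row by row in
Table~\ref{basis}. In units where the leading couplings are $\Ord(1)$,
{\it the relations}
\begin{align}
O^{[0,0]}_{\Delta\Delta}&=O^{[0,0]}_{NN}, &
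O^{[1,1]}_{\Delta\Delta}&=O^{[1,1]}_{NN}, &
O^{[1,1]}_{N\Delta}&=2\sqrt2\,O^{[1,1]}_{NN}-2\,O^{[1,1]}_{\Delta N},
\nonumber\\
O^{[2,0]}_{\Delta\Delta}&=0, &
O^{[3,1]}_{\Delta\Delta}&=0, &
O^{[2,1]}_{N\Delta}&=2\,O^{[2,1]}_{\Delta N}
\label{nlo}
\end{align}
{\it hold up to $\Ord(1/N_c^2)$, and the relations}
\begin{align}
O^{[1,0]}_{\Delta\Delta}&=\sqrt5\,O^{[1,0]}_{NN}, &
O^{[0,1]}_{\Delta\Delta}&=\sqrt5\,O^{[0,1]}_{NN},\nonumber\\
O^{[3,0]}_{\Delta\Delta}&=0, &
O^{[2,1]}_{\Delta\Delta}&=\sqrt{\tfrac25}
\left(2\,O^{[2,1]}_{\Delta N}+O^{[2,1]}_{N\Delta}\right)
\label{nnlo}
\end{align}
{\it hold up to $\Ord(1/N_c^3)$, for every $K$, parity, multipole and fixed
$Q^2$.} Each can be checked directly against the reduced elements given
above. The nonvanishing terms of Eq.~(\ref{nnlo}) are $\Ord(1/N_c)$, so their
relative accuracy is $1/N_c^2$. The relations hold for the complex couplings,
phases included. They are analogues, for resonances, of the relations among
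ground state magnetic moments \cite{JM}.

Together the ten relations give all ten elements with $S=\frac32$ in terms of
the six with $S=\frac12$. Photo-production on nucleons therefore determines
every $\Delta\gamma$ amplitude through NLO. For real photons ($L\ge1$), the
ranks $r=0,1,2,3$ occur in $0,1,1,1$ multipoles if $K=0$ and in $1,3,4,5$ if
$K=2$. There are $2,3,3,2$ relations of these ranks, which makes $8+33=41$ in
all. Equation~(\ref{nnlo}) contains one of each rank, which makes $3+13=16$.

These lists are complete. Given any regular $V$, put $D=(W-M-\nu_0)^{-1}$ on
${\cal H}_K$ and
\beq
F_{\pi\pi}=c^2\,UDU^\dagger,\qquad F_{\pi\gamma}=c\,UDV,\qquad
c^2={\rm Im}\,\nu_0 .
\eeq
The matrix $1+2iF_{\pi\pi}$ is symmetric and, for real $W$, unitary. At fixed
$\nu$ one has $DV=\sum_n(\nu-\nu_0)^{-n-1}[M,\cdot\,]^nV$, and likewise for
$DU^\dagger$. These amplitudes thus satisfy (i) and (ii), and their pole
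couplings are those of $V$. So every coefficient in Table~\ref{basis} is free.
The assumptions imply no other linear relation with $N_c$-independent
coefficients at these two accuracies, and none at all that survives the
$1/N_c^3$ terms. In particular, they imply no NLO relation among the $N\gamma$
couplings of a tower alone. (The NLO relation of Ref.~\cite{CDLM} uses an
additional $1/N_c$ suppression of the whole isoscalar current.)

We now apply the relations to the magnetic multipoles that are fixed by five
well established states. The inputs in Table~\ref{num} are the Breit--Wigner
estimates of Ref.~\cite{PDG}, with half of each quoted range taken as an
uncorrelated error. They stand in for the pole values, and the $\Delta(1232)$
is treated as narrow, so the numbers below are estimates. It is convenient to
define $\rho^B=a^1_L/(w_1X_{IS})$ for the ground state $B$, and
$A^{s,v}=(A^p\pm A^n)/2$. Tabulated amplitudes include the sign of the $\pi N$
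coupling. We take these signs from Ref.~\cite{GS}, where they make the $\rho$'s
of each multipole below equal at LO. The relative sign of $P$ and $F$ waves,
which the strong decays leave open, is not needed. All relations are applied
to amplitudes divided by $k^p$. Our central choice is $p=L-\frac12$, as in
Ref.~\cite{GS}. By Eq.~(\ref{shift}), a change of $p$ affects the predictions
only at $\Ord(1/N_c^2)$.

For the Roper multiplet, $K=0$ and $w_r=\delta_{rL}$. The $M1$ couplings are
\beq
\rho^N_{1440}=-\tfrac3{\sqrt2}A^v_{1/2},\qquad
\rho^N_{1600}=-\tfrac34\left(A_{1/2}+\sqrt3A_{3/2}\right),
\eeq
and Eq.~(\ref{nlo}) becomes
\beq
\rho^\Delta_{1440}=2\rho^N_{1440}-\rho^N_{1600},\qquad
\rho^\Delta_{1600}=\rho^N_{1440}.
\eeq
A weak excitation of the $\Delta(1600)$ thus implies an enhanced
$N(1440)\to\Delta\gamma$ decay. Adding the isoscalar part from
Eq.~(\ref{nnlo}), the full $M1$ coupling of $\Delta(1600)^{++}$ to
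$\Delta^{++}\gamma$ is $-\sqrt{3/10}\,(4A^p_{1/2}+A^n_{1/2})$, in terms of the
$N(1440)$ amplitudes alone.

In the $K=2$ multiplet, the $M3$ couplings to the nucleon are
\beq
\rho^N_{1680}=\tfrac{\sqrt6}{2}\,m^v_{1680},\qquad
\rho^N_{1905}=-\tfrac{\sqrt{21}}{2}\,m_{1905},\qquad
\rho^N_{1950}=-\tfrac{\sqrt{21}}{8}\left(\sqrt3A_{1/2}+\sqrt5A_{3/2}\right),
\eeq
where $m=A_{3/2}-\sqrt2A_{1/2}$. For these three states $w_1$ is positive,
with $w_1^2=\frac79,\frac29,1$ for $B=N$ and
$\frac{14}{45},\frac{128}{225},\frac35$ for $B=\Delta$. Let $c_0$, $c_1$ and
$c_2$ be the coefficients of $X$, $\delta X$ and $Y$. Evaluating
Eq.~(\ref{rec}) gives
\beq
\rho=c_0+c_1\delta+\tfrac14c_2\left[8+\delta+I(I+1)-J(J+1)\right],
\eeq
and therefore
\begin{align}
\rho^\Delta_{1680}&=2\rho^N_{1680}
 -\tfrac17\left(3\rho^N_{1950}+4\rho^N_{1905}\right),\nonumber\\
\rho^\Delta_{1905}&=\rho^N_{1680}
 -\tfrac37\left(\rho^N_{1950}-\rho^N_{1905}\right),\\
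\rho^\Delta_{1950}&=\rho^N_{1680}
 +\tfrac47\left(\rho^N_{1950}-\rho^N_{1905}\right).\nonumber
\end{align}
For the doubly charged states the full $M3$ coupling is
$w_1\big(\sqrt{5/2}\;m^s_{1680}+\sqrt{3/5}\;\rho^\Delta\big)$.

\begin{table}[h]
\caption{Inputs and NLO predictions. Masses are in GeV, amplitudes in
$10^{-3}\,{\rm GeV}^{-1/2}$ and widths in keV. The last three columns are
predictions, with $p=L-\frac12$ unless indicated. The widths are the $M1$
(first two states) or $M3$ (last three) parts of $\Gamma(B^*\to\Delta\gamma)$,
for charge $+2$ when $I=\frac32$. Errors come from the inputs only.}
\label{num}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
 & $M^*$ & $A_{1/2}$ & $A_{3/2}$ & $\rho^N$ & $\rho^\Delta$ & $\Gamma_L$ &
 $\Gamma_L$ ($p=0$)\\ \hline
$N(1440)$, $p$ & 1.44 & $-65(15)$ & & 117(19) & 110(28) & 55(28) & 107\\
\phantom{$N(1440)$,} $n$ & & $45(10)$ & & & & & \\
$\Delta(1600)$ & 1.57 & $-45(15)$ & $-35(10)$ & 79(17) & 100(16) & 150(90) &
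 210\\
$N(1680)$, $p$ & 1.685 & $-10(7)$ & $135(5)$ & 139(14) & 65(11) & 9(3) & 21\\
\phantom{$N(1680)$,} $n$ & & $30(10)$ & $-35(13)$ & & & & \\
$\Delta(1905)$ & 1.88 & $22(5)$ & $-45(10)$ & 174(28) & 115(13) & 180(40) &
 250\\
$\Delta(1950)$ & 1.93 & $-70(5)$ & $-90(10)$ & 185(14) & 130(17) & 280(60) &
 320
\end{tabular}
\end{ruledtabular}
\end{table}

The widths in Table~\ref{num} follow from
\beq
\Gamma_L=\frac{2k^2M_B}{\pi(2L+1)M^*}
\Big|\sum_t\langle S\,I_3;t\,0|I\,I_3\rangle\,a^t_L\Big|^2,\qquad
k=\frac{M^{*2}-M_B^2}{2M^*},
\eeq
with $M_N=0.939$ GeV and $M_\Delta=1.232$ GeV. Other multipoles can only add
to them. The last column indicates the size of the neglected orders: up to
about 40\% for the $\Delta^*$ widths, and a factor of about two for the $N^*$
widths.

It remains to consider the 2-body operators. Reference~\cite{GS} noted that
energy dependence can be traded for higher order operators.
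Equation~(\ref{shift}) shows which one is affected. Apart from a term due to
the spin-orbit splitting in $\Omega$, dividing the amplitudes by $f(\nu)$
shifts $c_1$ by $-c_0(f'/f)(M_\Delta-M_N)/3$, which is of the same order as
$c_1$ itself. The effect is large. For the $M3$ multipole, the ratio
$(c_0+3c_1)/c_0$ is $0.74(9)$, $0.93(11)$ and $1.32(16)$ for $p=\frac52$,
$\frac32$ and $0$. By Eq.~(\ref{G}), its 1-body value at $N_c=3$ is $\frac45$.
For the Roper multiplet with $p=\frac12$, the same ratio is $0.24(25)$ with the
amplitudes used in Ref.~\cite{GS} and $0.62(17)$ with those of
Table~\ref{num}. Its departure from $\frac45$ has fallen from 2.2 to 1.1
standard deviations.

A test free of this ambiguity comes from the multipoles with $|L-K|=2$. These
are forbidden for single-quark transitions \cite{SQT}, and on nucleons they
measure $O^{[2,1]}_{\Delta N}$ alone, to all orders. In the units of
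Table~\ref{num}, the $E2$ amplitude of the $\Delta(1600)$ is
$(A_{3/2}-\sqrt3A_{1/2})/2=21(14)$. The $E4$ amplitude of the $\Delta(1950)$
is $(\sqrt3A_{3/2}-\sqrt5A_{1/2})/\sqrt8=0(7)$. These five states therefore do
not establish 2-body effects. We have not reassessed the indication found in
Ref.~\cite{GS} in the $K=2$ electric quadrupole, which depends on the less
certain $N(1720)$ and $\Delta(1920)$ amplitudes. The longitudinal amplitude of
the $\Delta(1600)$, now extracted at large $Q^2$ \cite{CLAS}, is a further test
of the same kind.

In summary, the operator expansion of photo-couplings follows to all orders
from the counting rules for ground state baryons and the existence of an
isolated tower of poles. Beyond LO, its linear consequences for the $N$ and
$\Delta$ are exactly Eqs.~(\ref{nlo}) and (\ref{nnlo}). Each of them involves
a $\Delta\gamma$ amplitude, and we know of no measurement that tests them yet.
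The most favorable case above is $\Delta(1950)^{++}\to\Delta^{++}\gamma$, with
an $M3$ width of about 0.3~MeV, which could be sought in
$\pi^+p\to\pi^+p\gamma$.

\end{document}
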